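\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\clN}{\mathcal N}
\newcommand{\clM}{\mathcal M}
\newcommand{\clL}{\mathcal L}
\newcommand{\tpo}{\tau_{\psi,\omega}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title[Dixmier traces, $\zeta$-functions and heat kernels]{Dixmier traces, $\zeta$-functions and heat kernels on Lorentz spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gayral and Sukochev expressed Dixmier traces on a large class of semifinite Lorentz spaces through $\zeta$-functions and heat traces. We give a short and self-contained proof of their theorem. The $\zeta$-function and the integrated heat trace are averages of one monotone function against $e^{-s}ds$, and a comparison with Riemann sums moves the extended limit inside these averages. The extrapolation hypothesis of the original statement is not needed, and comes out as a corollary.
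\end{abstract}

\maketitle

{\Small{\bf Keywords:} Dixmier traces, Lorentz spaces, $\zeta$-functions, heat kernels, exponentiation invariant states}

\section*{Introduction}

A Dixmier trace \cite{Dix} is defined through singular values, but in practice it is computed from a $\zeta$-function or from a heat trace. For the dual of the Macaev ideal, formulas of this kind originate with Connes \cite{Co1}. They were extended in \cite{BF,CPS,CRSS,SZ,SUZ}, and the book \cite{LSZ} gives an account of the subject. Gayral and Sukochev \cite{GS} carried them over to Lorentz spaces with more general rates of divergence. The purpose of this note is to give an elementary proof of their main theorem.

\medskip

We begin with the setting. Let $\clN$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\mu(T)$ be the generalized $s$-number function of $T\in\clN$. Let $\Omega$ be the set of concave increasing functions $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ and $\psi(\infty)=\infty$. The Lorentz space of $\psi\in\Omega$ is the ideal
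$$
\clM_\psi:=\Big\{T\in\clN\;:\;\|T\|_{\clM_\psi}:=\sup_{t>0}\frac{\sigma_T(t)}{\psi(t)}<\infty\Big\},
\qquad \sigma_T(t):=\int_0^t\mu(T,s)\,ds.
$$
The only assumption on $\psi$ will be that
\begin{equation}\label{C}
\lim_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}\quad\mbox{exists and is finite for every } a>1,
\end{equation}
and we write $k$ for the logarithm of this limit at $a=e$.

An \emph{exponentiation invariant state} is a state $\omega$ on $L^\infty(0,\infty)$ which vanishes on functions tending to zero at infinity\footnote{This property is used throughout \cite{GS}, and is part of the definition in \cite{SUZ,GU}. The statement requires it, since the $\zeta$-function in \eqref{main} is in general defined only for $r>1$.} and satisfies $\omega([t\mapsto g(t^a)])=\omega(g)$ for all $g$ and all $a>0$. Such a state only sees the behaviour at infinity, so it can be applied to any measurable function which is defined and bounded near infinity. The Dixmier trace $\tpo$ is the linear extension of
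$$
\tpo(T):=\omega\big([t\mapsto\sigma_T(t)/\psi(t)]\big),\qquad T\in\clM_\psi^+ .
$$
Finally, for $T\in\clM_\psi^+$ and $B\in\clN$, put
$$
\zeta_B(T,p):=\tau(BT^p),\quad p>1,\qquad\qquad \xi_B(T,t):=\tau\big(Be^{-tT^{-1}}\big),\quad t>0,
$$
where $e^{-tT^{-1}}$ is zero on $\ker T$. Here is the result to be proved.

\begin{thm}\label{T0}
Let $\psi\in\Omega$ satisfy \eqref{C} and let $\omega$ be an exponentiation invariant state. For all $T\in\clM_\psi^+$ and $B\in\clN$, the two functions in brackets below are defined and bounded near infinity, and
\begin{equation}\label{main}
\begin{aligned}
\tpo(BT)&=\frac1{\Gamma(1+k)}\;\omega\Big(\Big[r\mapsto\frac{\zeta_B(T,1+1/\log r)}{\psi(r)}\Big]\Big)\\
&=\omega\Big(\Big[\lambda\mapsto\frac1{\psi(\lambda)}\int_0^\lambda\xi_B(T,t^{-1})\,\frac{dt}{t^2}\Big]\Big).
\end{aligned}
\end{equation}
\end{thm}

This is \cite[Theorem 0.2]{GS} (we follow the numbering of the arXiv version) with one hypothesis removed. There it is also assumed that $\clM_\psi$ coincides with a certain extrapolation space $\mathfrak L_\psi$. We shall see in Section \ref{S4} that this follows from \eqref{C}.

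\medskip

The proof in \cite{GS} has three stages. The first equality is obtained for $B=1$ from a variant of the weak$^*$-Karamata theorem of \cite{CPS}, which rests on polynomial approximation. The weight $B$ is then inserted by means of operator inequalities comparing $(B^{1/2}TB^{1/2})^p$ with $B^{1/2}T^pB^{1/2}$. The heat formula is deduced last, from a Mellin transform and a second application of the Karamata theorem. The proof in \cite{SUZ}, for $\psi(t)=\log(1+t)$ and $B=1$, and the later treatment in \cite{GU} also go through the Karamata theorem. For the smaller principal ideals, other methods are available \cite{SUZ2,GRU,TU}.

We use none of these tools. Take $0\le B\le1$ and, for this outline only, $\|T\|\le1$. The function $\beta(t):=\tau\big(BT\chi_{(1/t,\infty)}(T)\big)$ is nondecreasing, and Tonelli's theorem gives
$$
\zeta_B(T,1+1/\log r)=\int_0^\infty\beta(r^s)\,e^{-s}ds,\qquad
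\int_0^\lambda\xi_B(T,t^{-1})\,\frac{dt}{t^2}=\int_0^\infty\beta(s\lambda)\,e^{-s}ds.
$$
Divide by $\psi$ and apply $\omega$ under the integral sign, which monotonicity permits. By invariance, $\beta(r^s)$ contributes $s^k\,\tpo(BT)$ and $\beta(s\lambda)$ contributes $\tpo(BT)$. The two constants in \eqref{main} thus come from $\int_0^\infty s^ke^{-s}ds$ and $\int_0^\infty e^{-s}ds$.

\medskip

Several ingredients have a history. The case $X=T$ of Proposition \ref{cut} is \cite[Proposition 1.18]{GS}, which builds on \cite{CPS,CRSS}. Cut-off formulas containing a bounded weight, for $\mu(T,t)=O(1/t)$, appear in \cite{BF} and in \cite[Appendix 2]{Co2}. Comparing $t$ with $t^{1+\varepsilon}$, as in Lemma \ref{scale}, is a device used in \cite{CRSS,SUZ,GS}. The first integral above is the usual starting point for the Abelian half of Karamata's theorem \cite[\S1.7]{BGT}, and step function approximations were applied to heat functionals in \cite{SZ}. The simplification offered here comes from two observations. For an invariant state, the Abelian computation already gives the equality we want (Lemmas \ref{scale} and \ref{swap}). Also, the cut-off estimate holds for every $0\le X\le T$, so that a single argument gives both the additivity of $\tpo$ and the weighted formula.

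\section{Preliminary results}\label{S1}

After listing the standard facts we rely on, we establish two rules for computing with $\omega$ on monotone functions. We then express $\tpo$ through spectral projections. From now on, $\psi$ and $\omega$ are as in Theorem \ref{T0}.

\subsection{Notations}
We need only the basic properties of $s$-numbers \cite[Section 2]{FK}. The function $\mu(X)$ is nonincreasing and, for $X,Y,Z\in\clN$,
\begin{equation}\label{s1}
\mu(Z^*Z)=\mu(ZZ^*),\quad\ \mu(YXZ)\le\|Y\|\,\|Z\|\,\mu(X),\quad\ \mu(X+Y)\le\mu(X)+\|Y\|.
\end{equation}
If $0\le X\le Y$, then $\mu(X)\le\mu(Y)$. For $X\ge0$,
\begin{equation}\label{s2}
\tau(X)=\int_0^\infty\mu(X,s)\,ds,\qquad\qquad
\tau\big(\chi_{(u,\infty)}(X)\big)\le s\iff\mu(X,s)\le u.
\end{equation}
If $P$ is a projection, then $\mu(PXP,s)=0$ for $s\ge\tau(P)$.

All $O$ and $o$ symbols refer to $t\to\infty$ unless stated otherwise. For a measurable function $f=O(\psi)$, we abbreviate
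$$
\lb f\rb=\lb f(t)\rb:=\omega\big([t\mapsto f(t)/\psi(t)]\big).
$$
The bracket is linear, respects inequalities which hold for large $t$, and vanishes when $f=o(\psi)$, in particular on constants. By definition, $\tpo(X)=\lb\sigma_X\rb$ for $X\in\clM_\psi^+$.

\subsection{Invariant states and monotone functions}
We first record two standard consequences of \eqref{C}.

\begin{lemma}\label{reg}
We have $\psi(t^a)/\psi(t)\to a^k$ for every $a>0$. There is $m\ge0$ such that
\begin{equation}\label{growth}
\psi(t^a)\le(2a)^m\,\psi(t),\qquad a\ge1,\ t\ge e.
\end{equation}
In particular, $\psi(t)=O\big((\log t)^m\big)$.
\end{lemma}

\begin{proof}
Substituting $t^a$ for $t$ shows that the limit in \eqref{C} exists for all $a>0$, and is a positive multiplicative function of $a$. It is also nondecreasing, hence equal to $a^k$. Next, $\sup_{t\ge e}\psi(t^2)/\psi(t)$ is finite; call it $2^m$. Choosing an integer $j\ge0$ with $a\le2^j<2a$, we get $\psi(t^a)\le\psi(t^{2^j})\le2^{jm}\psi(t)\le(2a)^m\psi(t)$. The last assertion is the case $t=e$ of \eqref{growth}.
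\end{proof}

The first rule concerns changes of variable.

\begin{lemma}\label{scale}
Let $f\ge0$ be a nondecreasing function on $(0,\infty)$ with $f=O(\psi)$. For all $a,c>0$, we have $f(ct^a)=O(\psi(t))$ and
$$
\lb f(ct^a)\rb=a^k\lb f\rb.
$$
\end{lemma}

\begin{proof}
With $g=f/\psi$, Lemma \ref{reg} gives $f(t^a)/\psi(t)=a^kg(t^a)+o(1)$. The case $c=1$ therefore follows from the invariance of $\omega$. In general, if $0<a'<a<a''$, then $f(t^{a'})\le f(ct^a)\le f(t^{a''})$ for large $t$. Apply the bracket and let $a'$ and $a''$ tend to $a$.
\end{proof}

The second rule replaces dominated convergence, which is not available for $\omega$.

\begin{lemma}\label{swap}
Let $F(s,t)$, for $s>0$ and $t\ge e$, be nondecreasing in each variable, with $0\le F(s,t)\le C(1+s)^m\psi(t)$. Then $\int_0^\infty F(s,t)e^{-s}ds$ is finite and $O(\psi(t))$, and
$$
\Big\lb\int_0^\infty F(s,t)\,e^{-s}ds\Big\rb=\int_0^\infty\lb F(s,t)\rb\,e^{-s}ds.
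$$
\end{lemma}

\begin{proof}
The first assertion is clear. For $h>0$ and a nondecreasing function $g\ge0$, put $S_h(g):=h\sum_{n\ge1}g(nh)e^{-nh}$. Comparing the $n$-th term with the integrals over the two intervals of length $h$ adjacent to $nh$, we find
$$
e^{-h}S_h(g)\le\int_0^\infty g(s)\,e^{-s}ds\le e^{h}S_h(g).
$$
Use this for $g=F(\cdot,t)$ and for $g=\ell$, where $\ell(s):=\lb F(s,t)\rb$. The series $S_h(F(\cdot,t))/\psi(t)$ converges uniformly in $t\ge e$, so $\lb S_h(F(\cdot,t))\rb=S_h(\ell)$. Hence both sides of the desired equality lie between $e^{-h}S_h(\ell)$ and $e^hS_h(\ell)$, and each is at most $e^{2h}$ times the other. Let $h\to0$.
\end{proof}

\subsection{Dixmier traces and spectral projections}
For $T\in\clM_\psi^+$ and $t>0$, set $P_t:=\chi_{(1/t,\infty)}(T)$. These projections compute the Dixmier trace of every positive operator below $T$.

\begin{prop}\label{cut}
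Let $T\in\clM_\psi^+$ and $0\le X\le T$. Then $\tau(P_t)<\infty$ for all $t>0$, the function $\tau(P_tXP_t)$ is $O(\psi(t))$, and
$$
\tpo(X)=\lb\tau(P_tXP_t)\rb.
$$
\end{prop}

\begin{proof}
Fix $a>1$. Since $\psi$ grows at most like a power of the logarithm, for large $t$ we have
$$
\mu(T,t^a)\le t^{-a}\sigma_T(t^a)\le\|T\|_{\clM_\psi}\,t^{-a}\psi(t^a)\le1/t.
$$
By \eqref{s2}, this says that $\tau(P_t)\le t^a$. As $P_t$ increases with $t$, its trace is always finite.

Now write $X=X^{1/2}P_tX^{1/2}+X^{1/2}(1-P_t)X^{1/2}$. The first summand has the same $s$-numbers as $P_tXP_t$. The second has norm
$$
\|(1-P_t)X(1-P_t)\|\le\|(1-P_t)T(1-P_t)\|\le1/t.
$$
So \eqref{s1} yields
$$
\mu(X)-1/t\le\mu(P_tXP_t)\le\mu(X).
$$
Integrate the first inequality over $(0,t)$. Integrate the second over $(0,t^a)$, beyond which $\mu(P_tXP_t)$ vanishes for large $t$. The result is
$$
\sigma_X(t)-1\le\tau(P_tXP_t)\le\sigma_X(t^a),\qquad t\mbox{ large}.
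$$
By Lemma \ref{scale}, the middle term is $O(\psi(t))$ and its bracket lies between $\lb\sigma_X\rb$ and $a^k\lb\sigma_X\rb$. Let $a\downarrow1$.
\end{proof}

\begin{cor}\label{beta}
The functional $\tpo$ is additive on $\clM_\psi^+$, and its linear extension is a trace on $\clM_\psi$. If $T\in\clM_\psi^+$ and $0\le B\le1$, then the nondecreasing function
$$
\beta(t):=\tau\big(B^{1/2}\,TP_t\,B^{1/2}\big)
$$
satisfies, for some constant $C$,
\begin{equation}\label{b}
\lb\beta\rb=\tpo(BT)\qquad\mbox{and}\qquad\beta(t^{1+s})\le C(1+s)^m\psi(t),\quad s\ge0,\ t\ge e.
\end{equation}
\end{cor}

\begin{proof}
For $X,Y\in\clM_\psi^+$, apply Proposition \ref{cut} to $X$, $Y$ and $X+Y$, each time with $T=X+Y$. This gives additivity. The linear extension is unitarily invariant because $\mu$ is, and it is a trace because the unitaries span $\clN$.

Now take $X=T^{1/2}BT^{1/2}$, so that $0\le X\le T$ and $\tau(P_tXP_t)=\beta(t)$. The trace property and the first identity in \eqref{s1} give
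$$
\tpo(BT)=\tpo(B^{1/2}TB^{1/2})=\tpo(X)=\lb\beta\rb.
$$
Finally, $\beta$ is finite, nondecreasing and $O(\psi)$. Hence $\beta/\psi$ is bounded on $[e,\infty)$, and the estimate follows from \eqref{growth}.
\end{proof}

\section{Dixmier traces from $\zeta$-functions}\label{S2}

In this section we prove the first equality in \eqref{main}. Every element of $\clN$ is a linear combination of four positive contractions, and \eqref{main} is linear in $B$. In this section and the next, we may therefore assume that $0\le B\le1$.

By normality of $\tau$, the formula $\nu(E):=\tau\big(B^{1/2}\chi_E(T)B^{1/2}\big)$ defines a Borel measure on $(0,\infty)$, carried by $(0,\|T\|]$. It is $\sigma$-finite since $\tau(P_t)<\infty$. For bounded Borel functions $g\ge0$ on $[0,\|T\|]$ with $g(0)=0$, we have $\tau\big(B^{1/2}g(T)B^{1/2}\big)=\int g\,d\nu$. In particular,
$$
\beta(t)=\int_{(1/t,\infty)}x\,d\nu(x).
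$$

\begin{thm}\label{zeta}
The operator $T^p$ is $\tau$-integrable for all $p>1$, the function $\zeta_B(T,1+1/\log t)$ is $O(\psi(t))$, and
$$
\big\lb\zeta_B(T,1+1/\log t)\big\rb=\Gamma(1+k)\,\tpo(BT).
$$
\end{thm}

\begin{proof}
Let $c=1+\|T\|$ and $t\ge e$. For $0<x\le c$,
$$
(x/c)^{1/\log t}=\int_{\{s>0\,:\,x>c/t^s\}}e^{-s}\,ds.
$$
Integrating against $x\,d\nu(x)$, we obtain from Tonelli's theorem
$$
\tau\big(B^{1/2}T^{1+1/\log t}B^{1/2}\big)=c^{1/\log t}\int_0^\infty\beta(t^s/c)\,e^{-s}ds.
$$
Since $t^s/c\le t^{1+s}$, the estimate in \eqref{b} shows that Lemma \ref{swap} applies to $F(s,t)=\beta(t^s/c)$. So the right hand side is finite and $O(\psi(t))$. The case $B=1$ shows that $T^p$ is integrable for $1<p\le2$, hence for all $p>1$, and the left hand side is therefore $\zeta_B(T,1+1/\log t)$. As $c^{1/\log t}\to1$, Lemmas \ref{swap} and \ref{scale} give
$$
\big\lb\zeta_B(T,1+1/\log t)\big\rb=\int_0^\infty\lb\beta(t^s/c)\rb\,e^{-s}ds=\lb\beta\rb\int_0^\infty s^ke^{-s}ds.
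$$
By \eqref{b}, this equals $\Gamma(1+k)\,\tpo(BT)$.
\end{proof}

\section{Dixmier traces from heat kernels}\label{S3}

The same argument, with $st$ in place of $t^s/c$, gives the heat formula. We keep the notations of Section \ref{S2}.

\begin{thm}\label{heat}
The function $H(t):=\int_0^t\xi_B(T,u^{-1})\,u^{-2}du$ is finite and $O(\psi(t))$, and
$$
\lb H\rb=\tpo(BT).
$$
\end{thm}

\begin{proof}
Since $e^{-1/(ux)}\le2u^2x^2$ and $T^2$ is integrable, so is $e^{-u^{-1}T^{-1}}$. Thus $\xi_B(T,u^{-1})=\int e^{-1/(ux)}d\nu(x)$. For $x>0$,
$$
\int_0^te^{-1/(ux)}\,\frac{du}{u^2}=x\,e^{-1/(tx)}=x\int_{\{s>0\,:\,x>1/(st)\}}e^{-s}\,ds.
$$
Integrating against $\nu$, we obtain from Tonelli's theorem
$$
H(t)=\int_0^\infty\beta(st)\,e^{-s}ds.
$$
Since $st\le t^{1+s}$ for $t\ge e$, Lemma \ref{swap} applies to $F(s,t)=\beta(st)$, again by \eqref{b}. Lemma \ref{scale} gives $\lb\beta(st)\rb=\lb\beta\rb$ for every $s>0$. Hence $\lb H\rb=\lb\beta\rb=\tpo(BT)$.
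\end{proof}

Theorems \ref{zeta} and \ref{heat} together prove Theorem \ref{T0}.

\section{Application to the extrapolation description}\label{S4}

This section is not needed for Theorem \ref{T0}; it explains what has become of the second hypothesis of \cite{GS}. Let $\mathfrak L_\psi$ be the space of $\tau$-measurable operators with
$$
\|T\|_{\mathfrak L_\psi}:=\sup_{p>1}\frac{\|T\|_p}{\psi(e^{1/(p-1)})}<\infty,\qquad\|T\|_p:=\tau(|T|^p)^{1/p}.
$$
The inclusion $\mathfrak L_\psi\subset\clM_\psi$ below, with its proof, is taken from \cite[Proposition 2.13]{GS}. Related descriptions of operator ideals are known in extrapolation theory, see \cite{ALM}.

\begin{cor}\label{extra}
If $\psi\in\Omega$ satisfies \eqref{C}, then $\mathfrak L_\psi=\clM_\psi$.
\end{cor}

\begin{proof}
Let $T\in\clM_\psi$. The bound in Theorem \ref{zeta}, for $|T|$ and $B=1$, gives
$$
\|T\|_p\le1+\|T\|_p^p=O\big(\psi(e^{1/(p-1)})\big),\qquad p\downarrow1.
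$$
For $p\ge p_0>1$, we have $\|T\|_p\le\max\{\|T\|_{p_0},\|T\|\}$ and $\psi(e^{1/(p-1)})\ge\psi(1)>0$. Hence $T\in\mathfrak L_\psi$.

Conversely, let $T\in\mathfrak L_\psi$. Then $\|T\|_p$ stays bounded as $p\to\infty$, so $T\in\clN$. For $t\le1$, concavity gives $\sigma_T(t)\le t\|T\|\le\|T\|\psi(t)/\psi(1)$. For $t>1$, H\"older's inequality with $p=1+1/\log t$ gives $\sigma_T(t)\le t^{1-1/p}\|T\|_p\le e\|T\|_{\mathfrak L_\psi}\psi(t)$.
\end{proof}

Our definition of $\clM_\psi$ is the one in the introduction of \cite{GS}, while the body of that paper also admits unbounded operators in $\clM_\psi$. Since $\mathfrak L_\psi\subset\clN$, the extrapolation hypothesis excludes such operators. Theorem \ref{T0} therefore contains \cite[Theorem 0.2]{GS} under either convention. By Corollary \ref{extra}, it also contains \cite[Theorems 3.4 and 4.7]{GS}, which are stated for $T\in\mathfrak L_\psi^+$. (In the last of these the heat integral starts at $1$, which changes $H$ by a constant only.)

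\end{document}
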